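\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\MM}{\mathfrak M}
\newcommand{\HH}{\mathcal H}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Maximal averages over analytic polyhedra]{Maximal averages over\\ polynomial and real analytic polyhedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nagel and Pramanik proved that maximal averages over the polyhedra $\{y:|F_j(y)-F_j(x)|<\delta_j,\ 1\le j\le d\}$ are bounded on $L^p$, $p>1$, when the $F_j$ are linear functions or monomials. We determine what happens for arbitrary polynomials, and for arbitrary real analytic functions, on a bounded domain in $\R^n$. If $n\ge2$, boundedness can fail on every $L^p$ with $p<\infty$, already for monomials multiplied by one common polynomial factor. The failure is never more than logarithmic. For any number of functions, the maximal operator maps $L^p(\log L)^{n-1}$ to $L^p$ for $1<p<\infty$, and it maps $L(\log L)^{n-1}$ to weak $L^1$, as the strong maximal operator on $\R^n$ does. The exponent $n-1$ is sharp for every $p$.
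\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{Sec1}

The subject of this paper is the multi-parameter maximal operator attached to a list $F=(F_1,\dots,F_d)$ of real functions on a domain in $\R^n$. Its averages are taken over the sets
\begin{equation}\label{1.1}
\big\{y:|F_j(y)-F_j(x)|<\delta_j\ \text{ for }1\le j\le d\big\},
\end{equation}
or over their connected components through $x$, and the $d$ radii vary independently. No relation is assumed between $d$ and $n$, and no transversality among the $F_j$. Precise statements are given in Section \ref{Sec2}. We first explain how these operators are related to more familiar ones.

The set \eqref{1.1} is the inverse image of a rectangle centered at $F(x)$. So the problem is close to that of the strong maximal operator on $\R^d$, relative to the image $\mu$ of Lebesgue measure under $F$. When the radii are powers of a single parameter, a covering argument of Besicovitch type gives a weak type $(1,1)$ inequality for every $\mu$; see \cite{Gu}. With independent radii the geometry of $F$ matters, and the following cases are understood.

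\begin{enumerate}[(i)]
\item If $F(x)=x$, we have the strong maximal operator. By the theorem of Jessen, Marcinkiewicz and Zygmund \cite{JMZ}, it is bounded on $L^p$ for $p>1$ and is of weak type $L(\log L)^{n-1}$. A geometric proof is due to A.~C\'ordoba and R.~Fefferman \cite{CF}.

\smallskip
\item R.~Fefferman \cite{Fe} extended the $L^p$ inequality to measures whose density satisfies the $A_\infty$ condition in each variable, uniformly in the others. Our measures $\mu$ are in general neither doubling nor absolutely continuous.

\smallskip
\item A.~Nagel and M.~Pramanik \cite{NP} proved $L^p$-boundedness, $p>1$, for linear and for monomial polyhedra. Their proof rests on a detailed description of the shape of these sets, and it is the closest antecedent of this paper.

\smallskip
\item For multi-parameter averages over \emph{images} of rectangles, rather than inverse images, E.~M.~Stein and B.~Street \cite{SS} proved that real analyticity alone implies local $L^p$-boundedness for all $p>1$. See also \cite{St} for multi-parameter Carnot--Carath\'eodory balls.
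\end{enumerate}

\noindent The recent solution of Zygmund's conjecture by H.~Martikainen \cite{Ma} goes in another direction: there the rectangles are restricted, while the measure is Lebesgue measure.

The results in (iii) leave open whether the maximal theorem holds for general polynomial polyhedra, and we know of no result that covers such polyhedra. In view of (iv), and since resolution of singularities turns analytic functions into monomials, one might expect it to hold for every analytic $F$. However, the functions $F_j-F_j(x)$ that would have to be resolved depend on the center $x$.

We show that the maximal theorem is false for polynomial polyhedra in every dimension $n\ge2$. We then find its exact substitute for arbitrary real analytic $F$. The $L^p$ inequality holds after a loss of $n-1$ logarithms, and no smaller loss works for all $F$. Near $L^1$ nothing is lost: the endpoint in (i) remains valid, with an exponent that depends on the dimension and not on the number of parameters.

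\section{Basic definitions and outline of the paper}\label{Sec2}

Let $\Omega\subseteq\R^n$ be open and let $F:\Omega\to\R^d$ be continuous. For $x\in\Omega$ and $\delta\in(0,\infty)^d$, denote by $S(x,\delta)$ the set of $y\in\Omega$ satisfying the inequalities in \eqref{1.1}, and by $B(x,\delta)$ its connected component containing $x$. We put
\begin{equation}\label{2.1}
Mf(x)=\sup_\delta\frac1{|B(x,\delta)|}\int_{B(x,\delta)}|f|,\qquad
M^\sharp f(x)=\sup_\delta\frac1{|S(x,\delta)|}\int_{S(x,\delta)}|f|.
\end{equation}
If $\Omega$ is unbounded, only sets of finite measure are admitted.

Except in Section \ref{Sec3}, we assume that $F$ is real analytic on a connected open set $U\subseteq\R^n$, and that
\begin{equation}\label{2.2}
\Omega=\big\{x\in U:g_1(x)>0,\dots,g_{d'}(x)>0\big\}
\end{equation}
is non-empty and relatively compact in $U$, with the $g_i$ real analytic on $U$. Balls and cubes are of this form. Constant components of $F$ impose no condition and will be discarded. The constants $c,C$, and those implicit in $\lesssim$ and $\sim$, may depend on $F$ and $\Omega$. We write $L^p(\log L)^\alpha$ for the Orlicz space on $\Omega$ defined by $t^p\log^\alpha(e+t)$.

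\subsection{Failure of $L^p$-boundedness}\label{Sec2.1}\quad

\smallskip
In Theorem \ref{Thm3.1} we give, for each $n\ge2$, an explicit list of $n+1$ polynomials and sets $E$ of arbitrarily small measure for which
\begin{equation}\label{2.3}
\big|\{M\one_E\ge c\}\big|\ge c\,|E|\log^{n-1}\big(1/|E|\big).
\end{equation}
The same holds for $M^\sharp$. Proposition \ref{Prop3.2} shows that for $F\in C^\infty$ there is in general no estimate from $L^p$ to $L^q$ with $p,q<\infty$.

\subsection{The endpoint inequality}\label{Sec2.2}\quad

\smallskip
The main result is Theorem \ref{Thm7.1}: for every real analytic $F$, every $A>0$ and all $\lambda\ge2$,
\begin{equation}\label{2.4}
\big|\{Mf>\lambda\}\big|\le\frac{C_A}\lambda\int_{\{|f|>\lambda/2\}}|f|\log^{n-1}\big(e+|f|\big)+\frac{C_A}{\lambda^A},
\end{equation}
and likewise for $M^\sharp$. By Corollary \ref{Cor7.2}, both operators are then bounded
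\[
L(\log L)^{n-1}\to L^{1,\infty},\qquad L(\log L)^{n}\to L^1,\qquad L^p(\log L)^{n-1}\to L^p\quad(1<p<\infty),
\]
and all three exponents are sharp for $n\ge2$.

\subsection{The two ranges of radii}\label{Sec2.3}\quad

\smallskip
We estimate the larger operator
\begin{equation}\label{2.5}
\MM f(x)=\sup_\delta\frac1{|B(x,\delta)|}\int_{S(x,\delta)}|f|.
\end{equation}
The denominator will be bounded from below using only points near $x$, or points near one fiber through $x$. Thus we never need the global shape of a polyhedron.

We fix a large number $N$ and discard a set of centers $x$ of measure $O(2^{-cN})$. For each remaining $x$ and each $\delta$, we single out $k$ dominant constraints. In the variables given by these $k$ functions we apply the strong maximal theorem, which costs $N^{k-1}$. Along their common level sets, which have dimension $n-k$, the other constraints produce a positive kernel. Its integral is at most the number of cells in an arrangement of $O(N)$ hypersurfaces, which is $O(N^{n-k})$ by Lemma \ref{Lem4.1}. The product is $N^{n-1}$ for every $k\ge1$.

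The choice of dominant constraints depends on the radii. In Section \ref{Sec5} all radii are at least $2^{-CN}$. There we take a single constraint, the one that is thinnest in a resolving chart, unless none is thin and the estimate is elementary. In Section \ref{Sec6} some radii are far smaller than all the others, and we take a basis among the corresponding functions. Section \ref{Sec7} combines the two cases.

\section{Polyhedra for which the maximal theorem fails}\label{Sec3}

\subsection{Polynomial polyhedra}\quad

\smallskip
Let $n\ge2$, $v=(1,\dots,1,0)$ and $\Pi(y)=y_1\cdots y_n$. Define
\begin{equation}\label{3.1}
F_0(y)=y_1^{2n+2}\,\Pi(y)\,|y-v|^{2n},\qquad F_i(y)=y_i\,\Pi(y)\,|y-v|^{2n}\quad(1\le i\le n).
\end{equation}
Apart from the common factor $|y-v|^{2n}$, these are monomials.

\begin{theorem}\label{Thm3.1}
Let $F$ be given by \eqref{3.1} and let $\Omega$ be any open set containing the segment $[0,v]$. There is $c>0$ such that \eqref{2.3} holds, for both $M$ and $M^\sharp$, whenever $E$ is a sufficiently small ball centered at $v$. In particular, neither operator is of restricted weak type $(p,p)$ for any $p<\infty$.
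\end{theorem}

\begin{proof}
Let $E$ have radius $\rho$, and put $\eta=\rho^n\sim|E|$. Consider the set of centers
\[
X=\big\{x\in(0,\eta^{1/(2n)})^n:\eta/2<\Pi(x)<\eta\big\}.
\]
If $x_1,\dots,x_{n-1}\in(\eta^{1/n},\eta^{1/(2n)})$ and $\Pi(x)<\eta$, then $x_n<\eta^{1/n}$. Integrating first in $x_n$ therefore gives $|X|\gtrsim\eta\log^{n-1}(1/\eta)$. For $x\in X$ choose the radii
\[
\delta_0=K\eta^{2+1/n},\qquad\delta_i=Kx_i\eta\quad(1\le i\le n),
\]
where $K$ is a large constant depending only on $n$. It suffices to prove that $E\subseteq B(x,\delta)$ and $|S(x,\delta)|\lesssim\eta$.

On the segment $[0,x]$ we have $|F_i|\lesssim x_i\eta$ for $i\ge1$, and $|F_0|\lesssim x_1^{2n+2}\eta\le\eta^{2+1/n}$. On $[0,v]$ all the $F_j$ vanish, since $y_n=0$. On $E$ we have $|F_j|\lesssim\rho^{2n+1}=\eta^{2+1/n}$ for all $j$, and this is $\lesssim x_i\eta$ because $x_i>\eta/2$. So, for $K$ large, $|F_j|<\delta_j/2$ for all $j$ on the connected set $[0,x]\cup[0,v]\cup E$. This set is therefore contained in $B(x,\delta)$. It also follows that $|F_j|<2\delta_j$ on $S(x,\delta)$.

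Let $y\in S(x,\delta)$. If $|y-v|\ge\frac12$, put $y_i=x_iz_i$. The bounds on $F_1,\dots,F_n$ give $|z|_\infty|\Pi(z)|\lesssim1$. This set of $z$ has finite measure, since its part with $|z|_\infty\sim2^m$, $m\ge0$, has measure $O\big(2^{-m}(1+m)^{n-1}\big)$. The corresponding $y$ thus fill a set of measure $\lesssim\Pi(x)<\eta$.

If $|y-v|<\frac12$, then $y_1,\dots,y_{n-1}\sim1$. Putting $y=v+\rho z$, the bound on $F_0$ gives $|z_n||z|^{2n}\lesssim1$. The part of this set with $|z|\sim2^m$ has measure $O(2^{-m(n+1)})$, so these $y$ fill a set of measure $\lesssim\rho^n=\eta$.
\end{proof}

\subsection{Smooth polyhedra}\quad

\smallskip
In the last proof, many essentially disjoint pieces near the origin are joined to one piece $E$ of the same size by a passage of small measure. With smooth functions, the number of pieces can be prescribed freely.

\begin{proposition}\label{Prop3.2}
For $n\ge2$ there is $F\in C^\infty(\R^n;\R^3)$ such that, with $\Omega=(0,1)^n$, the operator $M$ is not bounded from $L^p$ to $L^q$ for any $0<p,q<\infty$.
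\end{proposition}

\begin{proof}
Given $K$, place in $\Omega$ disjoint closed boxes $E,X_1,\dots,X_K$ of equal volume $c_n/K$, arranged like the spine and the teeth of a comb. Join each $X_i$ to $E$ by a segment $\gamma_i$. These segments are taken disjoint, meeting the boxes only at their endpoints. Let $Z$ be the union of the boxes and segments.

Choose $\chi_i\in C_c^\infty(\Omega)$ with $0\le\chi_i\le1$, equal to $1$ on $X_i$, and vanishing on $E$ and on $X_j\cup\gamma_j$ for $j\ne i$. Put $(F_1,F_2)=\sum_i(4^i,4^{-i})\chi_i$. Let $F_3\in C_c^\infty(\Omega)$ vanish on $Z$ and be positive on the rest of a neighborhood of $Z$.

For $x\in X_i$ take $\delta_1=2\cdot4^i$ and $\delta_2=2\cdot4^{-i}$. Then $B(x,\delta)$ contains $E$ and misses $X_j$ for $j\ne i$. For small $\delta_3$, it lies in an arbitrarily small neighborhood of $Z$. Hence $M\one_E\ge\frac12$ on a set of measure $c_n$, while $|E|=c_n/K$.

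Now place rescaled copies of this construction in disjoint subcubes of $\Omega$ of volumes $v_k\to0$, taking $K\ge v_k^{-k}$ in the $k$-th copy. Multiply the corresponding maps by positive constants so small that their sum is smooth. This only rescales the radii. For the $k$-th set $E$ we get $\|\one_E\|_p\lesssim v_k^{(k+1)/p}$ and $\|M\one_E\|_q\gtrsim v_k^{1/q}$.
\end{proof}

\section{Level sets of analytic maps}\label{Sec4}

\subsection{A counting lemma}\quad

\smallskip
\emph{Definable} will mean definable, with parameters, in the structure $\R_{\rm an,exp}$. This structure is generated by the exponential function and by the restrictions of analytic functions to compact cubes, and it is o-minimal \cite{DMM}. The set $\Omega$ is definable, and so are the restrictions to $\Omega$ of functions analytic on $U$. We use two facts from \cite[Chapters 3 and 4]{vdD}.

\begin{enumerate}[(D1)]
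\item The members of a definable family of sets have a uniformly bounded number of connected components, and these components again form a definable family.

\smallskip
\item If $X$ is definable, $\dim X\le m$, and $h:X\to\R$ is definable, then $\dim h^{-1}(t)\le m-1$ for all but finitely many $t$. Negative dimension means that the set is empty.
\end{enumerate}

\noindent Definable sets are Borel sets, and this gives the measurability of all the kernels below.

Let $\rho$ be a positive, continuous, definable function on $\R$. We say that $\rho$ has \emph{complexity $s$} on a set $Y\subset\R$ if there are points $t_0<\dots<t_{s'}$, with $1\le s'\le s$, such that
\begin{equation}\label{4.1}
Y\subset(t_0,t_{s'})\qquad\text{and}\qquad t_i-t_{i-1}<\min_{[t_{i-1},t_i]}\rho\quad\text{for all }i.
\end{equation}
Two examples are needed, both with a fixed $\kappa>0$. The constant function $\kappa$ has complexity $O(N)$ on $(0,N+1)$. For $r\le\frac12$, the function $\kappa\max\{r,|t-a|\}$ has complexity $O\big(\log(1/r)\big)$ on a fixed bounded interval, uniformly for $a$ in that interval. To see this, use equally spaced points within distance $r$ of $a$, and geometric progressions beyond.

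\begin{lemma}\label{Lem4.1}
Let $h=(h_1,\dots,h_\ell):W\to\R^\ell$ be continuous and definable, and let $\mathcal X$ be a definable family of subsets of $W$ of dimension at most $m$. There is a constant $C$ with the following property. Let $X\in\mathcal X$, let $\sigma$ be a finite Borel measure on $X$, and let $\rho_j$ have complexity $s$ on $h_j(X)$ for each $j$. Denote by $P(z)$ the connected component containing $z$ of the set
\[
\big\{\zeta\in X:|h_j(\zeta)-h_j(z)|<\rho_j(h_j(z))\ \text{ for all }j\big\}.
\]
Then
\[
\int_X\frac{d\sigma(z)}{\sigma(P(z))}\le Cs^m.
\]
\end{lemma}

The count of cells in the proof is a classical one, in the manner of Vitushkin and Warren; see \cite{YC,Wa,Ba}.

\begin{proof}
For each $j$ choose points as in \eqref{4.1}. They define a grid of closed boxes in $\R^\ell$ covering $h(X)$. By a \emph{flat} we mean an intersection of grid hyperplanes, including $\R^\ell$ itself. The points may be perturbed slightly. Choosing them successively for $j=1,\dots,\ell$ and applying (D2), we arrange that $\dim\big(X\cap h^{-1}(L)\big)\le m-\operatorname{codim}L$ for every flat $L$. So only flats of codimension at most $m$ meet $h(X)$, and there are $O(s^m)$ of these.

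Given a box that meets $h(X)$, let $\phi$ be a closed face of minimal dimension among those meeting $h(X)$; it may be the box itself. Let $L$ be the flat spanned by $\phi$. Since $h(X)$ misses the relative boundary of $\phi$, the set $X\cap h^{-1}(\phi)$ is open and closed in $X\cap h^{-1}(L)$. It therefore contains a component of $X\cap h^{-1}(L)$. This component is mapped into the relative interior of $\phi$, so it determines $\phi$. A face belongs to at most $2^\ell$ boxes. By (D1), it follows that $O(s^m)$ boxes meet $h(X)$.

By (D1) again, $X$ is the union of $O(s^m)$ connected definable sets $\mathcal C$, each mapped into one box. If $z\in\mathcal C$, then $\mathcal C\subseteq P(z)$ by \eqref{4.1}. Hence each $\mathcal C$ contributes at most $1$ to the integral.
\end{proof}

\subsection{Logarithmic charts}\quad

\smallskip
We use Hironaka's theorem \cite{Hi,BM} in the following local form. Let $G\not\equiv0$ be real analytic near $x_0$. There are a neighborhood $U_0$ of $x_0$, an analytic manifold $Y$, and a proper analytic map $\pi:Y\to U_0$ that is an isomorphism over $U_0\setminus\{G=0\}$. Moreover, every point of $Y$ is the center of coordinates $w$ in which $G\circ\pi$ and $\det D\pi$ are monomials times non-vanishing analytic functions.

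One standard consequence is that, if $G\not\equiv0$ is analytic on $U$, then
\begin{equation}\label{4.2}
\big|\{x\in\Omega:|G(x)|\le\eps\}\big|\le C\eps^c.
\end{equation}

\begin{lemma}\label{Lem4.2}
Let $D=(0,\infty)^n$. There are finitely many definable diffeomorphisms $\psi$ of $D$ onto open subsets of $\Omega$ such that the sets $\psi\big((1,\infty)^n\big)$ cover $\Omega$ up to a null set. For each $\psi$ there are $a\in[1,\infty)^n$ and $b_1,\dots,b_d\in[0,\infty)^n$ such that, with $\varphi_j=F_j\circ\psi$ and $\omega_j(t)=e^{-b_j\cdot t}$, the following hold on $D$:
\begin{enumerate}[\rm(a)]
\item $|\det D\psi(t)|\sim e^{-a\cdot t}$;
\item $|\nabla\varphi_j|+|\nabla^2\varphi_j|\lesssim\omega_j$ for every $j$;
\item for every $j$ there is an index $\nu$ with $|\partial_\nu\varphi_j|\sim\omega_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $x_0\in\overline\Omega$ and resolve $G=\prod_j\big(F_j-F_j(x_0)\big)\prod_ig_i$. Take coordinates $w$ centered at a point of $\pi^{-1}(x_0)$. Each factor of $G\circ\pi$ is a monomial times a non-vanishing function. In particular
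\[
F_j\circ\pi=F_j(x_0)+u_j(w)\,w^{b_j},\qquad u_j(0)\ne0,
\]
and $b_j\ne0$ because $\pi(0)=x_0$.

For small $s>0$ and each choice of signs, put $w_i=\pm se^{-t_i}$ and $\psi(t)=\pi(w)$. Since $G\circ\psi\ne0$ on $D$, the map $\psi$ is a diffeomorphism onto its image, and each $g_i\circ\psi$ has constant sign. We keep those $\psi$ that map into $\Omega$. Properties (a) and (b) are immediate from $\partial_{t_i}=-w_i\partial_{w_i}$. Also
\[
\partial_{t_\nu}\varphi_j=-\big(b_{j,\nu}u_j+w_\nu\partial_{w_\nu}u_j\big)w^{b_j},
\]
which gives (c) if $b_{j,\nu}\ne0$ and $s$ is small.

Finitely many of the cubes $\{|w|_\infty<s/e\}$ cover $\pi^{-1}(x_0)$. As $\pi$ is proper, their images cover a neighborhood of $x_0$ up to a null set. The images of the coordinate hyperplanes are null sets, and compactness of $\overline\Omega$ finishes the proof.
\end{proof}

\subsection{Integration along fibers}\quad

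\smallskip
For $I\subseteq\{1,\dots,d\}$ with $k\ge1$ elements, write $F_I=(F_i)_{i\in I}$ and $dF_I=\bigwedge_{i\in I}dF_i$. Thus $|dF_I|^2$ is the sum of the squares of the $k\times k$ minors of $DF_I$. If $dF_I\not\equiv0$ and $f\ge0$ is a Borel function on $\Omega$, put
\begin{equation}\label{4.3}
T_If(u)=\int_{\Omega\cap\{F_I=u,\ dF_I\ne0\}}f\,\frac{d\HH^{n-k}}{|dF_I|},\qquad u\in\R^k,
\end{equation}
where $\HH^{n-k}$ is Hausdorff measure. By the coarea formula, $T_If$ is the density of the image of $f\,dx$ under $F_I$. Define
\[
\Lambda(y)=1+\sum_{I:\,dF_I\not\equiv0}\log\big(e+T_I1(F_I(y))\big),\qquad y\in\Omega.
\]

\begin{lemma}\label{Lem4.3}
We have $|\{\Lambda>t\}|\le Ce^{-ct}$. Moreover, for $f\ge0$ and $K\ge1$,
\begin{equation}\label{4.4}
\int_{\R^k}T_If\,\log^{k-1}\big(e+KT_If\big)\,du\lesssim\int_\Omega f\,\big(\log K+\Lambda+\log(e+f)\big)^{k-1}.
\end{equation}
\end{lemma}

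The first assertion is a form of the known higher integrability of analytic images of Lebesgue measure; see \cite{RS,GHS}.

\begin{proof}
Let $\Delta\not\equiv0$ be a $k\times k$ minor of $DF_I$, say in the variables $x_1,\dots,x_k$. The map $(F_I,x_{k+1},\dots,x_n)$ has Jacobian $\Delta$, and by (D1) it has bounded multiplicity on $\Omega\cap\{\Delta\ne0\}$. Together with \eqref{4.2}, this gives
\[
|\Omega\cap F_I^{-1}(Z)|\lesssim\eps^c+|Z|/\eps
\]
for every Borel set $Z\subseteq\R^k$ and every $\eps>0$. So $|\Omega\cap F_I^{-1}(Z)|\lesssim|Z|^\theta$ for some $\theta\in(0,1)$. For $Z=\{T_I1>t\}$ the left-hand side is at least $t|Z|$. It follows that $|Z|\lesssim t^{-1/(1-\theta)}$, and then that $|\Omega\cap F_I^{-1}(Z)|\lesssim t^{-\theta/(1-\theta)}$. This proves the first assertion.

For the second, put $\varrho=T_I1$ and $\bar f=T_If/\varrho$. Then
\[
\log(e+KT_If)\le\log K+\log(e+\varrho)+\log(e+\bar f).
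\]
The first two terms are handled by the identity $\int(T_If)\,w\,du=\int f\,(w\circ F_I)$. For the third, $\Phi(t)=t\log^{k-1}(e+t)$ is convex and $\bar f(u)$ is an average of $f$ over a fiber. So Jensen's inequality gives $\varrho\,\Phi(\bar f)\le T_I\big(\Phi(f)\big)$.
\end{proof}

\section{Polyhedra with moderate radii}\label{Sec5}

From now on $f\ge0$ is a Borel function. Denote by $\MM_N$ the operator \eqref{2.5} with the supremum restricted to radii satisfying $\delta_j\ge2^{-N}$ for all $j$.

\begin{proposition}\label{Prop5.1}
For $N\ge2$,
\[
\big|\{\MM_Nf>1\}\big|\lesssim e^{-N}+N^{n-1}\|f\|_1.
\]
\end{proposition}

We work in one chart $\psi$ of Lemma \ref{Lem4.2}, with the measure $dm=e^{-a\cdot t}dt$, and put $r=2^{-N}$. The points with $\max_it_i\ge N$ have $m$-measure $O(e^{-N})$. So we need only consider $x=\psi(t)$ with $t\in(1,N)^n$. The functions $e^{-a\cdot t}$ and $\omega_j(t)$ vary by bounded factors on unit cubes. For given $t$ and $\delta$, let
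\begin{equation}\label{5.1}
\tau=\min_j\frac{\delta_j}{\omega_j(t)}.
\end{equation}
We fix a large constant $L$ and then a small constant $\kappa$, both depending only on the chart.

The main case is $\tau<1/(4L)$. There are finitely many possibilities for the index $j$ attaining the minimum in \eqref{5.1}, and for the associated index $\nu$ in Lemma \ref{Lem4.2}(c). We treat the case $j=\nu=1$.

Let $D_N=(0,N+1)^n$ and $\Sigma_u=\{z\in D_N:\varphi_1(z)=u\}$. Since $\partial_1\varphi_1$ has constant sign, $\Sigma_u$ is a graph over a set of points $z'=(z_2,\dots,z_n)$. We give it the measure
\[
d\sigma=\frac{e^{-a\cdot z}\,dz'}{|\partial_1\varphi_1(z)|},
\]
so that $dm=d\sigma\,du$. For $z\in D_N$ and $y\in\Omega$, let $P(z,y)$ be the component containing $z$ of the set of $\zeta\in\Sigma_{\varphi_1(z)}$ such that
\begin{equation}\label{5.2}
|\zeta-z|_\infty<\kappa,\qquad|\varphi_j(\zeta)-\varphi_j(z)|<\kappa\max\big\{r,|\varphi_j(z)-F_j(y)|\big\}\quad\text{for all }j.
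\end{equation}
Writing $T_1$ for $T_{\{1\}}$, define
\[
H(z)=T_1\Big[\frac f{\sigma(P(z,\cdot))}\Big]\big(\varphi_1(z)\big).
\]
Apply Lemma \ref{Lem4.1} to the sets $\Sigma_u$, with $h(z)=(z,\varphi_1(z),\dots,\varphi_d(z))$. It shows that $\int_{\Sigma_u}d\sigma(z)/\sigma(P(z,y))\lesssim N^{n-1}$, uniformly in $u$ and $y$. By Tonelli's theorem,
\begin{equation}\label{5.3}
\int_{D_N}H\,dm\lesssim N^{n-1}\int_\R T_1f(u)\,du=N^{n-1}\|f\|_1.
\end{equation}

\begin{lemma}\label{Lem5.2}
Let $x=\psi(t)$ with $t\in(1,N)^n$, and let $\delta_j\ge r$ for all $j$. Suppose that $\tau=\delta_1/\omega_1(t)<1/(4L)$. If $z=t+se_1$ with $|s|<L\tau$, and $y\in S(x,\delta)$, then
\[
|B(x,\delta)|\gtrsim\tau\,\omega_1(t)\,\sigma\big(P(z,y)\big).
\]
\end{lemma}

\begin{proof}
Write $P=P(z,y)$. By \eqref{5.1}, $\tau\omega_j(t)\le\delta_j$ for every $j$. Lemma \ref{Lem4.2}(b) then gives $|\varphi_j(z)-\varphi_j(t)|\lesssim\delta_j$, so the maximum in \eqref{5.2} is $\lesssim\delta_j$. Hence
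\[
|\varphi_j(\zeta)-\varphi_j(z)|\le C\kappa\delta_j\qquad\text{for }\zeta\in P,
\]
where $C$ depends on $L$ but not on $\kappa$.

We now translate $P$ back to $t$. By the bound on second derivatives,
\[
\big|\varphi_j(\zeta-se_1)-\varphi_j(t)-\varphi_j(\zeta)+\varphi_j(z)\big|\lesssim|\zeta-z|\,|s|\,\omega_j(t)\le C\kappa\delta_j.
\]
A further displacement of length less than $\kappa\tau$ changes $\varphi_j$ by at most $C\kappa\delta_j$. So, if $\kappa$ is small, $\psi$ maps the set
\[
P^*=\big\{\zeta-se_1+\theta e_1:\zeta\in P,\ |\theta|<\kappa\tau\big\}
\]
into $S(x,\delta)$. Here all the points involved are at $\ell^\infty$-distance less than $1$ from $t$, and so belong to $D$. The set $P^*$ is connected and contains $t$. Thus $\psi(P^*)\subseteq B(x,\delta)$.

Let $P'$ be the projection of $P$ to the variables $z'$. Then $P^*$ has Lebesgue measure $2\kappa\tau|P'|$, while $\sigma(P)\sim e^{-a\cdot t}|P'|/\omega_1(t)$. The lemma follows from Lemma \ref{Lem4.2}(a).
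\end{proof}

\begin{proof}[Proof of Proposition \ref{Prop5.1}]
Suppose that the quotient in \eqref{2.5} exceeds $1$ for the pair $(x,\delta)$.

\medskip
\noindent\textbf{Case 1: $\tau\ge1/(4L)$.} By Lemma \ref{Lem4.2}(b), $B(x,\delta)$ contains the image of a ball of fixed radius centered at $t$. Hence $e^{-a\cdot t}\lesssim|B(x,\delta)|\le\|f\|_1$. Integrating first in $t_1$, we see that the points of $(1,N)^n$ with this property have $m$-measure $\lesssim N^{n-1}\|f\|_1$.

\medskip
\noindent\textbf{Case 2: $\tau<1/(4L)$.} As above, let $j=\nu=1$. We have $|\partial_1\varphi_1(t+se_1)|\sim\omega_1(t)$ for $|s|\le\frac14$, with constants independent of $L$, and $\delta_1=\tau\omega_1(t)$. So, if $L$ is large, the monotone function $s\mapsto\varphi_1(t+se_1)$ maps $(-L\tau,L\tau)$ onto an interval containing $(F_1(x)-\delta_1,F_1(x)+\delta_1)$. Writing $S=S(x,\delta)$ and using Lemma \ref{Lem5.2}, we obtain
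\begin{align*}
\int_Sf=\int_{|u-F_1(x)|<\delta_1}T_1(f\one_S)(u)\,du
&\lesssim\omega_1(t)\int_{-L\tau}^{L\tau}T_1(f\one_S)\big(\varphi_1(t+se_1)\big)\,ds\\
&\lesssim\frac{|B(x,\delta)|}\tau\int_{-L\tau}^{L\tau}H(t+se_1)\,ds.
\end{align*}
Thus the Hardy--Littlewood maximal function of $H$ in the variable $t_1$, taken over intervals of length at most $1$, is $\gtrsim1$ at $t$. This operator is of weak type $(1,1)$ with respect to $m$, because the density of $m$ is essentially constant on unit intervals. By \eqref{5.3}, the points $t$ in this case also have $m$-measure $\lesssim N^{n-1}\|f\|_1$.
\end{proof}

\section{Polyhedra with some very small radii}\label{Sec6}

Let $Q$ be the product of the functions $g_i$ in \eqref{2.2} and of all the minors of $DF$, of all orders, that are not identically zero. Put
\[
\Omega_\eps=\{x\in\Omega:|Q(x)|>\eps\}.
\]
Each factor of $Q$ has modulus $\gtrsim\eps$ on $\Omega_\eps$, and all factors have bounded derivatives near $\overline\Omega$. Consequently, for small $\eps$, a displacement of length at most $c\eps$ keeps a point of $\Omega_\eps$ inside $\Omega_{3\eps/4}$. It also changes each of these minors by a factor between $\frac12$ and $2$.

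For a non-empty set $J\subseteq\{1,\dots,d\}$, denote by $\MM_{J,r}$ the operator \eqref{2.5} with the supremum restricted to radii satisfying
\begin{equation}\label{6.1}
\delta_j<r^2\quad\text{for }j\in J,\qquad\delta_j\ge r\quad\text{for }j\notin J.
\end{equation}

\begin{proposition}\label{Prop6.1}
If $\eps$ is sufficiently small and $0<r\le\eps^{10}$, then
\[
\big|\{x\in\Omega_\eps:\MM_{J,r}f(x)>1\}\big|\lesssim\int_\Omega f\,\big(\log(1/r)+\Lambda+\log(e+f)\big)^{n-1}.
\]
\end{proposition}

\subsection{Choice of the dominant constraints}\quad

\smallskip
Let $k\ge1$ be the maximal rank of $DF_J$. A subset $I\subseteq J$ with $k$ elements is a \emph{basis} if $dF_I\not\equiv0$. For a basis $I$ we have, wherever $Q\ne0$,
\begin{equation}\label{6.2}
dF_j=\sum_{i\in I}\theta_{ji}\,dF_i\qquad(j\in J),
\end{equation}
and $|\theta_{ji}|=|dF_{(I\setminus\{i\})\cup\{j\}}|/|dF_I|$ for $j\in J\setminus I$.

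Given $x\in\Omega_\eps$ and $\delta$, choose a basis $I$ that maximizes $|dF_I(x)|/\prod_{i\in I}\delta_i$. This device goes back to Nagel, Stein and Wainger \cite{NSW}. It gives $|\theta_{ji}(x)|\le\delta_j/\delta_i$, and therefore
\begin{equation}\label{6.3}
|\theta_{ji}(x')|\le4\delta_j/\delta_i\qquad\text{if }|x'-x|\le c\eps,\quad j\in J,\ i\in I.
\end{equation}
There are finitely many bases. So we fix $I$ and consider only the pairs $(x,\delta)$ for which it has been chosen.

\subsection{A product structure near one fiber}\quad

\smallskip
Tile $\R^k$ by cubes $V$ of side $r^2$. Fix one of them, with center $u_0$, and let $V^*$ be the concentric cube of side $3r^2$. Put
\[
\Sigma=\{z\in\Omega_{\eps/2}:F_I(z)=u_0\},\qquad\Sigma'=\Sigma\cap\Omega_{3\eps/4},\qquad d\sigma=\frac{d\HH^{n-k}}{|dF_I|}.
\]
The set $\Sigma$ is a manifold of dimension $n-k$, and $\sigma(\Sigma)<\infty$.

The matrix $\mathsf R=DF_I^{\,T}\big(DF_I\,DF_I^{\,T}\big)^{-1}$ is a right inverse of $DF_I$. Since $\det(DF_I\,DF_I^{\,T})=|dF_I|^2$, both $\mathsf R$ and its first derivatives are $O(\eps^{-4})$ on $\Omega_{\eps/8}$. For $u\in V^*$, let $\Theta_u$ be the time-one flow of the vector field $\mathsf R(\cdot)(u-u_0)$. The $C^1$ norm of this field is $O(\eps^{-4}r^2)=O(r^{8/5})$. Hence $\Theta_u$ and the reverse flow are defined on $\Omega_{\eps/4}$, and
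\begin{equation}\label{6.4}
F_I(\Theta_uz)=F_I(z)+u-u_0,\qquad|\Theta_uz-z|+\|D\Theta_u(z)-\mathrm{Id}\|\le r^{3/2}.
\end{equation}

In particular, $\Theta(z,u)=\Theta_uz$ is injective on $\Sigma\times V^*$. The map $\Theta_u$ sends $\Sigma$ into the fiber over $u$, and it changes both $\HH^{n-k}$ and $|dF_I|$ by bounded factors. The coarea formula gives
\begin{equation}\label{6.5}
|\Theta(Z)|\sim(\sigma\times du)(Z)\qquad\text{for Borel sets }Z\subseteq\Sigma\times V^*.
\end{equation}
Running the flow backwards shows that every $x\in\Omega_\eps$ with $u=F_I(x)\in V$ has the form $x=\Theta_uz$ with $z\in\Sigma'$.

For $z\in\Sigma$ and $y\in\Omega$, let $P(z,y)$ be the component containing $z$ of the set of $\zeta\in\Sigma$ such that
\begin{equation}\label{6.6}
|F_j(\zeta)-F_j(z)|<\tfrac14\max\big\{r,|F_j(z)-F_j(y)|\big\}\qquad\text{for all }j\notin J.
\end{equation}
The sets $\Sigma$ form a definable family with parameters $u_0$ and $\eps$. So Lemma \ref{Lem4.1} gives
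\begin{equation}\label{6.7}
\int_\Sigma\frac{d\sigma(z)}{\sigma(P(z,y))}\lesssim\log^{n-k}(1/r).
\end{equation}
We also have
\begin{equation}\label{6.8}
\sigma\big(P(z,y)\big)\gtrsim r^n\qquad\text{for }z\in\Sigma'.
\end{equation}
Indeed, the smallest singular value of $DF_I(z)$ is $\gtrsim\eps$, the second derivatives of $F$ are bounded, and $r\le\eps^{10}$. By the implicit function theorem, $\Sigma$ contains a graph of bounded slope over a ball of radius $cr$ in its tangent space at $z$. This graph lies in $P(z,y)$ if $c$ is small, and $|dF_I|\lesssim1$.

\begin{lemma}\label{Lem6.2}
Let $x=\Theta_uz\in\Omega_\eps$ with $z\in\Sigma'$ and $u\in V$. Let $\delta$ satisfy \eqref{6.1} and \eqref{6.3}, and put $R=\{u':|u'_i-u_i|<\delta_i\text{ for }i\in I\}\subseteq V^*$. Then, for every $y\in S(x,\delta)$,
\[
|B(x,\delta)|\gtrsim|R|\,\sigma\big(P(z,y)\big).
\]
\end{lemma}

\begin{proof}
Write $P=P(z,y)$, and let $R'$ be $R$ contracted about $u$ by the factor $1/(8k)$. The set $\Theta(P\times R')$ is connected and contains $x$. By \eqref{6.5}, it suffices to show that it lies in $S(x,\delta)$. Let $\zeta\in P$ and $u'\in R'$.

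If $j\notin J$, then $\delta_j\ge r$, and \eqref{6.4} gives $|F_j(z)-F_j(y)|\le\delta_j+Cr^{3/2}\le2\delta_j$. By \eqref{6.6} and \eqref{6.4},
\[
|F_j(\Theta_{u'}\zeta)-F_j(x)|<\tfrac12\delta_j+Cr^{3/2}<\delta_j.
\]

Now let $j\in J$. The set $\Theta_{u'}(P)$ is a connected submanifold of $\{Q\ne0\}$ on which $F_I$ is constant. By \eqref{6.2}, $F_j$ is constant on it as well, so $F_j(\Theta_{u'}\zeta)=F_j(\Theta_{u'}z)$. Since $F_I(\Theta_{u'}z)=u'$, the partial derivatives of $u'\mapsto F_j(\Theta_{u'}z)$ are the numbers $\theta_{ji}(\Theta_{u'}z)$. The points $\Theta_{u'}z$ lie within distance $2r^{3/2}$ of $x$, so \eqref{6.3} applies and gives
\[
|F_j(\Theta_{u'}\zeta)-F_j(x)|\le\sum_{i\in I}\frac{4\delta_j}{\delta_i}\cdot\frac{\delta_i}{8k}=\frac{\delta_j}2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{Prop6.1}]
Let $M_s$ be the strong maximal operator on $\R^k$. We use the Jessen--Marcinkiewicz--Zygmund inequality \cite{JMZ,Gu} in the form
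\begin{equation}\label{6.9}
\big|\{M_sG>\lambda\}\big|\le C_k\int_{\R^k}\frac G\lambda\log^{k-1}\Big(e+\frac G\lambda\Big),\qquad G\ge0.
\end{equation}
For $z\in\Sigma'$ define
\[
G_z=\one_{V^*}\,T_I\Big[\frac f{\sigma(P(z,\cdot))}\Big].
\]
By \eqref{6.7} and \eqref{6.8},
\begin{equation}\label{6.10}
\int_{\Sigma'}G_z\,d\sigma(z)\lesssim\log^{n-k}(1/r)\,T_If,\qquad G_z\lesssim r^{-n}T_If.
\end{equation}
Let $x=\Theta_uz$, $\delta$ and $R$ be as in Lemma \ref{Lem6.2}. Since $F_I$ maps $S(x,\delta)$ into $R$, that lemma gives
\[
\frac1{|B(x,\delta)|}\int_{S(x,\delta)}f\lesssim\frac1{|R|}\int_RG_z\le M_sG_z(u).
\]

Consider the points $x\in\Omega_\eps\cap F_I^{-1}(V)$ at which the left-hand side exceeds $1$ for some $\delta$ associated with $I$. By \eqref{6.5}, \eqref{6.9} and \eqref{6.10}, their measure is at most a constant times
\begin{align*}
\int_{\Sigma'}\big|\{M_sG_z>c\}\big|\,d\sigma(z)
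&\lesssim\int_{\Sigma'}\int_{V^*}G_z\log^{k-1}\big(e+r^{-n}T_If\big)\,du\,d\sigma(z)\\
&\lesssim\log^{n-k}(1/r)\int_{V^*}T_If\,\log^{k-1}\big(e+r^{-n}T_If\big)\,du.
\end{align*}
The cubes $V^*$ have bounded overlap. Summing over $V$ and applying \eqref{4.4} with $K=r^{-n}$ completes the proof.
\end{proof}

\section{The endpoint inequality and its consequences}\label{Sec7}

\begin{theorem}\label{Thm7.1}
Let $F:U\to\R^d$ be real analytic and let $\Omega$ be as in \eqref{2.2}. For every $A>0$ there is $C_A$ such that, for all measurable $f$ and all $\lambda\ge2$,
\[
\big|\{Mf>\lambda\}\big|+\big|\{M^\sharp f>\lambda\}\big|\le\frac{C_A}\lambda\int_{\{|f|>\lambda/2\}}|f|\log^{n-1}\big(e+|f|\big)+\frac{C_A}{\lambda^A}.
\]
\end{theorem}

\begin{proof}
We may take $f\ge0$. We first show that, for all sufficiently large $N$,
\begin{equation}\label{7.1}
\big|\{\MM f>1\}\big|\lesssim2^{-cN}+\int_\Omega f\,\big(N+\Lambda+\log(e+f)\big)^{n-1}.
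\end{equation}
Put $\eps=2^{-N}$, $r_0=\eps^{10}$ and $r_{m+1}=r_m^2$. Given $\delta$, one of the $d+1$ disjoint intervals $[r_{m+1},r_m)$, $0\le m\le d$, contains no $\delta_j$. For this $m$, let $J=\{j:\delta_j<r_{m+1}\}$. If $J$ is non-empty, then \eqref{6.1} holds with $r=r_m$. If $J$ is empty, then every $\delta_j$ is at least $r_{d+1}=2^{-N'}$, where $N'=10\cdot2^{d+1}N$. Therefore
\[
\{\MM f>1\}\subseteq(\Omega\setminus\Omega_\eps)\cup\{\MM_{N'}f>1\}\cup\bigcup_{m,J}\big\{x\in\Omega_\eps:\MM_{J,r_m}f(x)>1\big\}.
\]
Since $\log(1/r_m)\lesssim N$, the estimate \eqref{7.1} follows from \eqref{4.2} and Propositions \ref{Prop5.1} and \ref{Prop6.1}.

Now let $f_\lambda=f\one_{\{f>\lambda/2\}}$. Both $Mf$ and $M^\sharp f$ are bounded by $\MM f_\lambda+\lambda/2$. Apply \eqref{7.1} to $2f_\lambda/\lambda$, with $N\sim\log\lambda$ so large that $2^{-cN}\le\lambda^{-A}$. Where $f_\lambda\ne0$ we have $N\lesssim\log(e+f)$. The measure to be estimated is thus at most a constant times
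\[
\lambda^{-A}+\frac1\lambda\int f_\lambda\log^{n-1}(e+f)+\frac1\lambda\int f_\lambda\,\Lambda^{n-1}.
\]

Let $A'$ be a large constant. The part of the last integral where $\Lambda\le A'\log(e+f)$ is controlled by the preceding one. On the remaining part of $\{f_\lambda\ne0\}$ we have $f\le e^{\Lambda/A'}$ and $\Lambda>A'\log(\lambda/2)$. By Lemma \ref{Lem4.3},
\[
\int_{\{\Lambda>A'\log(\lambda/2)\}}e^{\Lambda/A'}\Lambda^{n-1}\lesssim\lambda^{-A}
\]
if $A'$ is large enough in terms of $A$.
\end{proof}

\begin{corollary}\label{Cor7.2}
Under the hypotheses of Theorem \ref{Thm7.1}, the operators $M$ and $M^\sharp$ are bounded
\begin{enumerate}[\rm(a)]
\item from $L(\log L)^{n-1}$ to $L^{1,\infty}$;
\item from $L(\log L)^n$ to $L^1$;
\item from $L^p(\log L)^{n-1}$ to $L^p$ for $1<p<\infty$, and in particular from $L^p$ to $L^q$ for $q<p$.
\end{enumerate}
If $n\ge2$, none of these powers of the logarithm can be lowered, for any value of $p$, even when $F$ is a polynomial map and $\Omega$ is a cube.
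\end{corollary}

\begin{proof}
Normalize $f$ to have norm $1$ in the space in question. The levels $\lambda<2$ are harmless because $|\Omega|<\infty$. Part (a) is Theorem \ref{Thm7.1} with $A=1$. For (b) and (c), take $A=p+1$, multiply by $\lambda^{p-1}$, and integrate over $\lambda\ge2$. For $|f|>1$, the integral $\int_2^{2|f|}\lambda^{p-2}\,d\lambda$ is $O(|f|^{p-1})$ if $p>1$, and equals $\log|f|$ if $p=1$.

For small $|E|$, the norm of $\one_E$ in $L^p(\log L)^\alpha$ is comparable to $\big(|E|\log^\alpha(1/|E|)\big)^{1/p}$. So Theorem \ref{Thm3.1}, with $\Omega=(-2,2)^n$, shows that (a) and (c) are sharp. For (b), take $F(x)=x$ and $E=(-s,s)^n$ in the same cube. Then $M\one_E(x)\gtrsim|E|\prod_i(s+|x_i|)^{-1}$, and so $\|M\one_E\|_1\gtrsim|E|\log^n(1/|E|)$.
\end{proof}

\section{Further comments}\label{Sec8}

We close by recording the limits of these results.

\begin{enumerate}[1.]
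\item Corollary \ref{Cor7.2} does not contain the theorems of \cite{NP}, where no logarithm is lost in $L^p$. Theorem \ref{Thm3.1} shows that this lossless behavior can be destroyed by multiplying the monomials by a single common factor.

\smallskip
\item Corollary \ref{Cor7.2} is sharp for the class of all polynomial maps. We do not characterize the individual maps $F$ for which $M$ is bounded on $L^p$.

\smallskip
\item The positive results are local, and their constants depend on $F$ through Lemmas \ref{Lem4.2} and \ref{Lem4.3} and the estimate \eqref{4.2}. We do not know whether, for polynomial maps on a cube, the constants can be bounded in terms of $n$, $d$ and the degree alone.

\smallskip
\item The proof of Theorem \ref{Thm7.1} uses only two properties of the operators \eqref{2.1}: they are dominated by $\MM$, and they are contractions on $L^\infty$. It therefore applies to averages over any measurable sets lying between $B(x,\delta)$ and $S(x,\delta)$.
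\end{enumerate}

\end{document}
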